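\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\on}{\operatorname}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\zz}{{\bf z}}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\begin{document}

\title[Periods on tori and flat connections]{Periods on tori and flat
connections on configuration spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enriquez's theorem, which provides an explicit flat
connection with values in the Lie algebra $\hat\ft_{g,n}$ on the configuration
space of a complex curve of genus $g\geq1$. The curvature is determined by its
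integrals over certain tori. These integrals are brackets of periods of the
connection form, and they vanish because the periods satisfy the infinitesimal
braid relations. We deduce the formality of pure braid groups of surfaces
without using a presentation of these groups.
\end{abstract}

\maketitle

\section*{Introduction}

The Malcev Lie algebra of the pure braid group of a surface is the completion
of a graded Lie algebra with an explicit presentation. This is due to Kohno
\cite{Ko} for the plane and to Bezrukavnikov \cite{Bez} for closed surfaces.
Such a formality isomorphism is most useful when it is the monodromy of an
explicit flat connection. For the plane, the Knizhnik--Zamolodchikov connection
plays this role (\cite{Dr}), and for an elliptic curve, the universal KZB
connection does (\cite{CEE}). For a curve of any genus $g\geq1$, Enriquez
\cite{En} constructed a flat connection $\alpha_{KZ}=\sum_i\alpha_i$ on the
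configuration space of $n$ points. It has since been used to produce
associators in higher genus (\cite{Ta}).

The main difficulty in Enriquez's theorem is the identity
$[\alpha_i,\alpha_j]=0$. The proof in \cite{En} has three stages. It establishes
symmetry and transformation laws for the kernels which make up $\alpha_i$. It
then computes the behaviour of $\alpha_{KZ}$ when two points collide, in order
to show that $[\alpha_i,\alpha_j]$ has no poles. Finally, it rules out a
holomorphic remainder by a detailed study of a graded piece of $\ft_{g,n}$ as a
module over a product of free Lie algebras. D'Hoker and Schlotterer \cite{DS1}
have given a second proof, by direct computation with the explicit form of the
connection; it rests on an auxiliary lemma with a long proof. They also showed
in \cite{DS2} that flatness implies the Fay identities for Enriquez's kernels,
which had been proved in \cite{BBILM}.

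Our aim is to prove the theorem without expanding $[\alpha_i,\alpha_j]$ at all.
If $\alpha$ is a closed $1$-form with values in a Lie algebra on a torus
$c\times c'$, then
\begin{equation}\label{eq:torus}
\int_{c\times c'}\alpha\wedge\alpha=\Big[\int_c\alpha,\int_{c'}\alpha\Big].
\end{equation}
We take for $c$ and $c'$ disjoint circles on the curve, each of which either is
parallel to an $A$-cycle or surrounds one of the other points. The periods of
$\alpha_{KZ}$ on these circles are prescribed by its definition, and the right
side of (\ref{eq:torus}) turns out to be zero. It then suffices to apply three
times the fact that a differential on a curve is determined by its residues and
its $A$-periods. This one argument treats both the poles and the holomorphic
remainder. It needs no identity between kernels, no collision formula, and no
information on the size of $\ft_{g,n}$.

Several ingredients are borrowed. From \cite{En} we take the connection itself,
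its description by residues and periods, the formula (\ref{eq:alpha}), the use
of an $H^1$ vanishing for existence and of induction on the degree for
uniqueness, and the plan of proving formality by means of two surjections.
Formula (\ref{eq:torus}) is Riemann's bilinear relation; it is the classical
link between cup products and holonomy Lie algebras. In genus one, the elements
$\eta^i_a$ of Lemma \ref{lem:eta} and relations between them are familiar from
the nodal limit of the KZB connection (\cite{CEE}). The contribution of this
paper is the reduction of flatness to these relations, together with a short
proof of them and a direct continuation argument for $\alpha_i$.

Sections \ref{sec:braid} and \ref{sec:bundle} fix the notation. In Section
\ref{sec:main} we state the main theorem (Theorem \ref{thm:main}) and deduce
formality from it (Theorem \ref{thm:formal}). The form $\alpha_{KZ}$ is
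constructed in Section \ref{sec:constr}, and its flatness is proved in Section
\ref{sec:flat}. Section \ref{sec:alg} proves the two algebraic lemmas used along
the way.

\section{Braid groups of surfaces and formality}\label{sec:braid}

Fix integers $g,n\geq1$ and a compact connected Riemann surface $C$ of genus
$g$. Let $\Delta_{ij}\subset C^n$ be the diagonals and $\on{Cf}_n(C)$ their
complement. The pure and full braid groups of $C$ are
$P_{g,n}=\pi_1(\on{Cf}_n(C))$ and $B_{g,n}=\pi_1(\on{Cf}_n(C)/S_n)$.

The complex Lie algebra $\ft_{g,n}$ has generators $x^i_a$, $y^i_a$ and
$t_{ij}=t_{ji}$, where $1\leq a\leq g$ and $1\leq i\neq j\leq n$. Its relations
are, for distinct $i,j,k$,
\begin{gather}
[x^i_a,x^j_b]=[y^i_a,y^j_b]=0,\qquad [x^i_a,y^j_b]=\delta_{ab}t_{ij},\qquad
[x^k_a,t_{ij}]=[y^k_a,t_{ij}]=0,\label{eq:rel1}\\
\sum_a[x^i_a,y^i_a]+\sum_{j:j\neq i}t_{ij}=0.\label{eq:rel2}
\end{gather}
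We grade it by giving degree $1$ to $x^i_a,y^i_a$ and degree $2$ to $t_{ij}$. It
is generated in degree $1$, and $\hat\ft_{g,n}$ denotes its degree completion. A
second grading gives degree $0$ to $x^i_a$ and degree $1$ to $y^i_a,t_{ij}$; we
write $\hat\ft_{g,n}[1]$ for the part of degree $1$ in this second grading. The
group $S_n$ acts by permuting the indices $i,j$. We set $X^i_a:=\on{ad}x^i_a$.

\begin{theorem}[\cite{Bez}]\label{thm:bez}
The complexified Malcev Lie algebra $\on{Lie}(P_{g,n})^\CC$ is isomorphic to
$\hat\ft_{g,n}$.
\end{theorem}

This statement will be obtained again, in a more precise form, as Theorem
\ref{thm:formal}.

\section{The bundle $\cP_n$ and its flat connections}\label{sec:bundle}

Choose standard generators $A_a,B_a$ of $\pi_1(C)$, with intersection numbers
$A_a\cdot B_b=\delta_{ab}$. Let $\omega_1,\ldots,\omega_g$ be the holomorphic
differentials with $\int_{A_a}\omega_b=\delta_{ab}$. Killing the $A_a$ in
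$\pi_1(C)$ gives a free group $F$, generated by the images $\gamma_a$ of the
$B_a$. Let $\tilde C\to C$ be the corresponding covering. Cut $C$ along disjoint
simple closed curves freely homotopic to the $A_a$, such that $B_a$ crosses the
$a$th curve once and avoids the others. The result lifts to an open fundamental
domain $D\subset\tilde C$, with oriented boundary
$$
\partial D=\sum_a(\cA_a-\gamma_a\cA_a),
$$
where $\cA_a$ is a lift of the $a$th curve.

Let $G:=\exp(\hat\ft_{g,n})$, and let $\gamma^i_a\in F^n$ be the copy of
$\gamma_a$ in the $i$th factor. The morphism $\rho_0:F^n\to G$,
$\gamma^i_a\mapsto e^{x^i_a}$, defines a flat principal bundle
$\cP_n=(\tilde C^n\times G)/F^n$ over $C^n$. A form with values in
$\on{ad}\cP_n$ is the same as a $\hat\ft_{g,n}$-valued form $\alpha$ on
$\tilde C^n$ which is \emph{automorphic}, meaning that
$$
(\gamma^i_a)^*\alpha=e^{X^i_a}\alpha\quad\text{for all }i,a.
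$$
Analytic properties of such forms are always understood degree by degree.

Let $\alpha$ be an automorphic $1$-form, holomorphic over $\on{Cf}_n(C)$. The
connection $d-\alpha$ is flat if $d\alpha=\alpha\wedge\alpha$, where
$\alpha\wedge\alpha:=\frac12[\alpha,\alpha]$. In that case its monodromy
$\rho:P_{g,n}\to G$ is given as follows. Lift a loop $\ell$ to a path
$\tilde\ell$ from the base point $\zz\in\tilde C^n$ to $\gamma\zz$. Solve
$d\Theta=\alpha\Theta$ along $\tilde\ell$ with $\Theta(\zz)=1$, and set
$\rho(\ell):=\Theta(\gamma\zz)^{-1}\rho_0(\gamma)$. In particular,
\begin{equation}\label{eq:mono}
\log\rho(\ell)\equiv\log\rho_0(\gamma)-\int_{\tilde\ell}\alpha
\quad\text{modulo degree}\geq2.
\end{equation}
If $\alpha$ is $S_n$-equivariant, the same definition, with $\rho_0$ extended to
$F^n\rtimes S_n\to G\rtimes S_n$, extends $\rho$ to a morphism
$B_{g,n}\to G\rtimes S_n$.

\section{The main results}\label{sec:main}

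\subsection{Some relations in $\ft_{g,n}$}

Set $f(s):=s/(e^s-1)$ and
$$
\eta^i_a:=f(X^i_a)(y^i_a)\in\hat\ft_{g,n}[1].
$$
The next two lemmas contain all the algebra that we need. They are proved in
Section \ref{sec:alg}.

\begin{lemma}\label{lem:braid}
For distinct $i,j,k,l$, the element $t_{ij}$ commutes with $x^i_a+x^j_a$,
$y^i_a+y^j_a$, $t_{ik}+t_{jk}$ and $t_{kl}$.
\end{lemma}

\begin{lemma}\label{lem:eta}
For $i\neq j$ and any $a,b$, one has
$$
\text{\rm a)}\quad e^{-X^j_b}\eta^i_a=\eta^i_a-\delta_{ab}t_{ij},\qquad\qquad
\text{\rm b)}\quad[\eta^i_a,\eta^j_b-\delta_{ab}t_{ij}]=0.
$$
\end{lemma}

\subsection{The flat connection}

We write $\oint_p:=\tpi\,\on{res}_p$ for the integral over a small circle around
$p$, and $K^{(i)}_C$ for the pull-back to $C^n$ of the canonical bundle of the
$i$th factor.

\begin{theorem}[{\cite[Theorem 3]{En}}]\label{thm:main}
For each $i$, there is a unique
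$$
\alpha_i\in H^0\Big(C^n,K^{(i)}_C\otimes\on{ad}\cP_n
\big(\textstyle\sum_{j:j\neq i}\Delta_{ij}\big)\Big)
$$
whose periods in the variable $z_i$, when the other variables $z_j$ are distinct
points of $D$, are
\begin{equation}\label{eq:periods}
\int_{\cA_a}\alpha_i=\eta^i_a,\qquad\oint_{z_j}\alpha_i=t_{ij}.
\end{equation}
It is given by formula {\rm(\ref{eq:alpha})} below, takes its values in
$\hat\ft_{g,n}[1]$, and is congruent to $\sum_a\omega_a(z_i)y^i_a$ modulo degree
$\geq2$. The sum $\alpha_{KZ}:=\sum_i\alpha_i$ is $S_n$-equivariant and
satisfies
$$
d\alpha_{KZ}=0,\qquad\alpha_{KZ}\wedge\alpha_{KZ}=0.
$$
\end{theorem}

The conditions (\ref{eq:periods}) are those of \cite[Lemma 6]{En}, so this is
the same connection.\footnote{In \cite{En}, the factor $\tpi$ is absorbed in the
residue, and our $\gamma_a^*\phi$ is written $\gamma_a(\phi)$.}

\subsection{Monodromy and formality}

\begin{theorem}[{\cite[Theorem 4]{En}}]\label{thm:formal}
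The monodromy $\rho:P_{g,n}\to G$ of $d-\alpha_{KZ}$ induces an isomorphism of
filtered Lie algebras $\on{Lie}(P_{g,n})^\CC\to\hat\ft_{g,n}$. It extends to a
morphism $B_{g,n}\to G\rtimes S_n$.
\end{theorem}

{\em Proof.} The extension comes from $S_n$-equivariance. Let
$\fp=\bigoplus_{d\geq1}\fp_d$ be the complexified graded Lie algebra of the
lower central series of $P_{g,n}$. It is the associated graded of
$\on{Lie}(P_{g,n})^\CC$ (\cite[Appendix A]{Qu}), so we must show that
$\on{gr}\rho:\fp\to\ft_{g,n}$ is bijective.

The morphism $P_{g,n}\to\pi_1(C^n)$ is onto, and its kernel is normally
generated by positive meridians $T_{ij}$ of the diagonals. Let $\Sigma$ be a
closed oriented surface with standard generators $u_m,v_m$, mapped to $C^n$ in
general position with respect to the diagonals. Remove small discs around the
intersection points. This shows that $\prod_mu_mv_mu_m^{-1}v_m^{-1}$ is, in
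$P_{g,n}$, a product of conjugates of the $T_{ij}^{\pm1}$. There is one factor
for each intersection point, and its exponent is the local intersection number.

Take first for $\Sigma$ the torus $u\times v$ obtained by moving $z_i$ and $z_j$
along transverse closed curves $u$ and $v$, the other points being fixed off
these curves. If $u$ and $v$ meet exactly once, we find that $T_{ij}$ is a
commutator. Hence $\fp_1=H_1(C,\CC)^{\oplus n}$; we write $u^i$ for the class of
$u$ in the $i$th summand. Moreover, all conjugates of $T_{ij}$ have the same
class $\bar T_{ij}\in\fp_2$. For arbitrary $u,v$ one has
$(u\times v)\cdot\Delta_{ij}=-u\cdot v$. Take next $\Sigma=C$, with $z_i$ moving
and the other points fixed; it meets each $\Delta_{ij}$ once, positively. These
two choices give
$$
[u^i,v^j]=-(u\cdot v)\,\bar T_{ij},\qquad
\sum_a[A^i_a,B^i_a]=\sum_{j:j\neq i}\bar T_{ij}.
$$
Also $[u^k,\bar T_{ij}]=0$ for $k\neq i,j$, since $z_j$ can turn around $z_i$
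inside a small disc which is avoided by $u$. Therefore
$x^i_a\mapsto A^i_a$, $y^i_a\mapsto B^i_a$, $t_{ij}\mapsto-\bar T_{ij}$ defines
a graded morphism $\ft_{g,n}\to\fp$. It is onto because $\fp_1$ generates $\fp$.

By (\ref{eq:mono}) and Theorem \ref{thm:main}, $\on{gr}\rho$ sends $A^i_a$ to
$-y^i_a$ and $B^i_a$ to $x^i_a-\sum_b(\int_{B_a}\omega_b)y^i_b$, so it is onto
as well. The composite $\ft_{g,n}\to\fp\to\ft_{g,n}$ is thus a surjective graded
endomorphism of a space with finite dimensional components. It is therefore
bijective, and so are both of its factors. \hfill\qed\medskip

\section{Construction of $\alpha_{KZ}$}\label{sec:constr}

\subsection{Automorphic differentials in one variable}

Let $M=\prod_{d\geq0}M_d$, with each $M_d$ finite dimensional, be equipped with
operators $X_1,\ldots,X_g$ of degree $1$. Let $S\subset D$ be finite. We denote
by $\cH(M,S)$ the space of $M$-valued meromorphic differentials $\phi$ on
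$\tilde C$ which satisfy $\gamma_a^*\phi=e^{X_a}\phi$ for all $a$, and whose
poles are simple and contained in $F\cdot S$. The \emph{periods} of $\phi$ are
the elements $m_a=\int_{\cA_a}\phi$ and $r_p=\oint_p\phi$ $(p\in S)$. By the
residue theorem on $D$, they satisfy
\begin{equation}\label{eq:res}
\sum_{p\in S}r_p+\sum_a(e^{X_a}-1)m_a=0.
\end{equation}

\begin{lemma}\label{lem:one}
{\rm a)} An element of $\cH(M,S)$ whose periods vanish is zero.

{\rm b)} If $S\neq\emptyset$, every solution of {\rm(\ref{eq:res})} is the family
of periods of some $\phi\in\cH(M,S)$. When the periods are fixed, $\phi$ depends
holomorphically on the distinct points which form $S$.
\end{lemma}

{\em Proof.} a) Otherwise, the lowest nonzero component of this element would be
$F$-invariant and without residues. It would be a holomorphic differential on
$C$ with zero $A$-periods, hence zero.

b) By a), it suffices to treat the finite dimensional truncations of $M$. Then
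$\cH(M,S)=H^0(C,K_C(S)\otimes E)$, where the flat bundle $E$ is an iterated
extension of trivial line bundles. Since $H^1(C,K_C(S))=0$ and
$h^0(C,K_C(S))=g-1+|S|$, we get
$$
\dim\cH(M,S)=(g-1+|S|)\dim M.
$$
This is also the dimension of the space of solutions of (\ref{eq:res}). The
period map, which is injective by a), is therefore bijective. As the dimension
does not depend on the position of the points of $S$, the spaces $\cH(M,S)$ are
the fibres of a holomorphic vector bundle, namely the direct image of the family
$K_C(S)\otimes E$ (Grauert's theorem, \cite[Chapter 10]{GR}). The period map is
a holomorphic trivialization of this bundle, which gives the last claim.
\hfill\qed\medskip

\subsection{The forms $\alpha_i$ on a fundamental domain}

Apply Lemma \ref{lem:one} to
$M=\CC\langle\!\langle X_1,\ldots,X_g\rangle\!\rangle$, the $X_a$ acting by left
multiplication. For distinct $w,p\in D$, we obtain differentials in $z$:

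$\bullet$ $\Phi_b(z,w)\in\cH(M,\{w\})$, with periods $m_a=\delta_{ab}f(X_b)$ and
$r_w=-X_b$;

$\bullet$ $\Psi(z,w,p)\in\cH(M,\{w,p\})$, with periods $m_a=0$, $r_p=1$ and
$r_w=-1$.

\noindent These are the generating series of the kernels of \cite{En}. The
constant term of $\Phi_b$ is $\omega_b$. Let a superscript $i$ denote the
substitution $X_a\mapsto X^i_a$. For $z_i\in\tilde C$ and
$z_j\in D\setminus\{w\}$ $(j\neq i)$, set
\begin{equation}\label{eq:alpha}
\alpha_i:=\sum_b\Phi^i_b(z_i,w)(y^i_b)
+\sum_{j:j\neq i}\Psi^i(z_i,w,z_j)(t_{ij}).
\end{equation}
The pole at $z_i=w$ cancels by (\ref{eq:rel2}). When the $z_j$ are distinct,
$\alpha_i$ is therefore the unique element of
$\cH(\hat\ft_{g,n},\{z_j\}_{j\neq i})$, for the operators $X^i_a$, with periods
(\ref{eq:periods}). In particular it does not depend on $w$.

We can choose $w$ away from any given $z_j$, and each term of (\ref{eq:alpha})
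involves at most one $z_j$. So $\alpha_i$ is meromorphic for $z_i\in\tilde C$
and $z_j\in D$, and its only poles are simple poles along $z_i\in F\cdot z_j$.
Its polar part along $z_i=z_j$ is $t_{ij}\,dz_i/(\tpi(z_i-z_j))$. We extend
$\alpha_i$ to all $z_j\in F\cdot D$ by automorphy in the variables $z_j$. It
remains automorphic in $z_i$, because the $X^i_a$ commute with the $X^j_b$.

\subsection{Continuation across the $A$-cycles}

\begin{proposition}\label{prop:cont}
The form $\alpha_i$ extends to an automorphic meromorphic form on $\tilde C^n$,
whose only poles are simple poles over the $\Delta_{ij}$.
\end{proposition}

{\em Proof.} Push each $\cA_a$ slightly out of $D$, to a parallel curve
$\cA'_a\subset\gamma_a^{-1}D$. Let $N_a$ be the open annulus between the two
curves, so that $\partial N_a=\cA'_a-\cA_a$. The curves $\cA'_a$ and
$\gamma_a\cA'_a$ bound a new fundamental domain $D'$, which contains the $N_a$.
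The construction above, carried out with $D'$, gives a form $\alpha'_i$. Any
point of $\tilde C^n$ lies in $(F\cdot D')^n$ for a suitable choice of the
$\cA'_a$. It is therefore enough to show that $\alpha_i=\alpha'_i$ when the
$z_j$ $(j\neq i)$ are distinct points of $D'$ which avoid the $\cA_a$.

Let $J_a:=\{j\neq i\mid z_j\in N_a\}$. Put $z^0_j:=\gamma_az_j$ if $j\in J_a$,
and $z^0_j:=z_j$ if $j$ belongs to no $J_a$. Then $z^0_j\in D$ for all $j\neq i$.
If $\alpha^0_i$ is the value of $\alpha_i$ at the points $z^0_j$, then by
definition
$$
\alpha_i=\theta\,\alpha^0_i,\qquad
\theta:=\prod_a\prod_{j\in J_a}e^{-X^j_a}.
$$
Recall that $X^k_a(t_{ij})=0$ for $k\neq i,j$. If $j$ belongs to no $J_a$, this
gives $\oint_{z_j}\alpha_i=\theta t_{ij}=t_{ij}$. If $j\in J_a$, automorphy in
$z_i$ and Lemma \ref{lem:braid} give
$$
\oint_{z_j}\alpha_i=e^{-X^i_a}\oint_{z^0_j}\alpha_i
=e^{-X^i_a-X^j_a}t_{ij}=t_{ij}.
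$$
Finally, by the residue theorem on $N_a$ and Lemma \ref{lem:eta} a),
$$
\int_{\cA'_a}\alpha_i=\theta\eta^i_a+\sum_{j\in J_a}t_{ij}=\eta^i_a.
$$
So $\alpha_i$ and $\alpha'_i$ have the same periods relative to $D'$. They are
equal by Lemma \ref{lem:one} a). \hfill\qed\medskip

Uniqueness in Theorem \ref{thm:main} follows from Lemma \ref{lem:one} a), and it
implies $S_n$-equivariance. The statements on the values of $\alpha_i$ and on
its leading term can be read off (\ref{eq:alpha}). Only the two flatness
equations remain to be proved.

We record the shape of the poles of $\alpha_{KZ}$, using local coordinates taken
from $C$. Since $t_{ij}=t_{ji}$, the polar parts of $\alpha_i$ and $\alpha_j$
along $z_i=z_j$ add up to $t_{ij}\,d\log(z_i-z_j)/(\tpi)$. This holds on $D^n$
and on each $(D')^n$. By automorphy, we conclude:
\begin{itemize}
\item[$(*)$] Locally on $\tilde C^n$, the form $\alpha_{KZ}$ is the sum of a
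holomorphic form and of a combination of the $d\log(z_i-z_j)$ with constant
coefficients. Along the diagonal $z_i=z_j$ of $\tilde C^n$, the coefficient is
$t_{ij}/(\tpi)$.
\end{itemize}

\section{Flatness of $\alpha_{KZ}$}\label{sec:flat}

There is nothing to prove if $n=1$. For $n\geq2$, by symmetry and analytic
continuation, it suffices to treat the $dz_1\wedge dz_2$ components of the two
equations, with $z_3,\ldots,z_n$ distinct points of $D$. Fix these points, set
$S:=\{z_3,\ldots,z_n\}$, and view $\alpha:=\alpha_1+\alpha_2$ as a form on
$\tilde C^2$. We identify $2$-forms on $\tilde C^2$ with bidifferentials in
$(z_1,z_2)$.

\begin{lemma}\label{lem:closed}
$d\alpha=0$.
\end{lemma}

{\em Proof.} The form $d\alpha$ is automorphic, and it is holomorphic by $(*)$.
For $z_2\in D\setminus S$, its integral over $z_1\in\cA_a$ is
$$
\int_{\cA_a}d_{z_1}\alpha_2-d_{z_2}\int_{\cA_a}\alpha_1.
$$
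The first term is the integral of an exact form, and the second is the
differential of the constant $\eta^1_a$. Both vanish, so Lemma \ref{lem:one} a)
applies. \hfill\qed\medskip

Set $\beta:=\alpha\wedge\alpha=[\alpha_1,\alpha_2]$. Let us call \emph{holes}
the curves $\cA_a$ and the points of $S$. Attach to the holes pairwise disjoint
annuli in $D\setminus S$: a thin collar of $\cA_a$, or a small punctured disc
around $z_k$. Foliate each annulus by circles, oriented so that the hole lies on
their left, and call these the \emph{test circles}. A test circle around $\cA_a$
is thus homologous to $-\cA_a$. By Lemma \ref{lem:one} a), an element of
$\cH(M,S)$ is zero as soon as its integral over one test circle around each hole
is zero.

\begin{lemma}\label{lem:tori}
If $c,c'$ are disjoint test circles, then $\int_{c\times c'}\beta=0$.
\end{lemma}

{\em Proof.} The restriction of $\alpha$ to the torus $c\times c'$ is smooth and
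closed. By Stokes' theorem, $\int_{c\times c'}\alpha\wedge\alpha$ only depends
on the cohomology class of this restriction. Replacing $\alpha$ by a
cohomologous form with constant coefficients, we get formula (\ref{eq:torus}):
$$
\int_{c\times c'}\beta=\Big[\int_c\alpha_1,\int_{c'}\alpha_2\Big].
$$
For a hole $h$ and $i=1,2$, put $p^i_h:=-\eta^i_a$ if $h=\cA_a$, and
$p^i_h:=t_{ik}$ if $h=z_k$. Suppose that $c$ surrounds $h$. By
(\ref{eq:periods}), $\int_c\alpha_1$ equals $p^1_h+t_{12}$ if $z_2$ lies between
$c$ and $h$, and $p^1_h$ otherwise. The same rule holds for $\int_{c'}\alpha_2$,
with the indices $1$ and $2$ exchanged. The bracket is therefore one of
$$
[p^1_h,p^2_{h'}]\quad(h\neq h'),\qquad
[p^1_h+t_{12},p^2_h],\qquad[p^1_h,p^2_h+t_{12}].
$$
These all vanish: by Lemma \ref{lem:braid} if the holes involved are points, by
Lemma \ref{lem:eta} b) if they are curves, and by the last relations of
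(\ref{eq:rel1}) if one is a point and the other a curve. \hfill\qed\medskip

\begin{proposition}\label{prop:flat}
$\beta=0$.
\end{proposition}

{\em Proof.} The form $\beta$ is automorphic. It has at most simple poles along
$z_1\in F\cdot S$ and along $z_2\in F\cdot S$, and its other poles lie on the
translates of the diagonal. Near the diagonal, write
$$
\alpha_1=\Big(\frac{t_{12}}{\tpi\,(z_1-z_2)}+q_1\Big)dz_1,\qquad
\alpha_2=\Big(\frac{t_{12}}{\tpi\,(z_2-z_1)}+q_2\Big)dz_2,
$$
where $q_i$ is holomorphic except for simple poles along $z_i\in F\cdot S$. As
$[t_{12},t_{12}]=0$, the pole of $\beta$ along the diagonal is at most simple,
and
$$
r(z_2):=\oint_{z_1=z_2}\beta=[t_{12},(q_1+q_2)(z_2,z_2)]\,dz_2.
$$
Hence $r$ belongs to $\cH(\hat\ft_{g,n},S)$, for the operators $X^1_a+X^2_a$.

Let $c'$ be a test circle. Take test circles $c_-$ and $c_+$ in the same
annulus, on either side of $c'$, with $c_-$ nearer to the hole. For $z_2\in c'$,
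the only possible pole in $z_1$ between $c_-$ and $c_+$ is $z_1=z_2$. So the
residue theorem and Lemma \ref{lem:tori} give
$$
\int_{c'}r=\int_{c_+\times c'}\beta-\int_{c_-\times c'}\beta=0.
$$
Therefore $r=0$. Thus $\beta$ has no pole along the diagonal, nor, by
automorphy, along its translates.

It follows that, for each test circle $c$, the differential
$\int_{z_1\in c}\beta$ in the variable $z_2$ belongs to $\cH(\hat\ft_{g,n},S)$,
for the operators $X^2_a$. Each hole has a test circle disjoint from $c$, so
this differential is zero by Lemma \ref{lem:tori}.

Now fix $z_2\notin F\cdot S$. As a differential in $z_1$, $\beta$ belongs to
$\cH(\hat\ft_{g,n},S)$, for the operators $X^1_a$. We have just seen that its
integrals over all test circles vanish. So $\beta=0$. \hfill\qed\medskip

Lemma \ref{lem:closed} and Proposition \ref{prop:flat} complete the proof of
Theorem \ref{thm:main}.

\section{Postponed proofs: relations in $\ft_{g,n}$}\label{sec:alg}

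{\em Proof of Lemma \ref{lem:braid}.} Take the bracket of $x^j_a$ with
(\ref{eq:rel2}). By (\ref{eq:rel1}), the result is
$[x^i_a,t_{ij}]+[x^j_a,t_{ij}]=0$. The bracket with $y^j_a$ gives in the same
way $[y^i_a+y^j_a,t_{ij}]=0$. It follows that $t_{ij}$ commutes with
$[x^i_1+x^j_1,y^k_1]=t_{ik}+t_{jk}$. By (\ref{eq:rel1}), it also commutes with
$[x^k_1,y^l_1]=t_{kl}$. \hfill\qed\medskip

{\em Proof of Lemma \ref{lem:eta}.} If $a\neq b$, then $x^i_a,y^i_a$ commute
with $x^j_b,y^j_b$, and both claims are clear. Assume that $a=b$.

Let $\fl$ be the free Lie algebra on $x_1,y_1,t$. Let the free Lie algebra on
$x_2,y_2$ act on $\fl$ by the derivations
\begin{align*}
[x_2,x_1]&=0,&[x_2,y_1]&=t,&[x_2,t]&=-[x_1,t],\\
[y_2,x_1]&=-t,&[y_2,y_1]&=0,&[y_2,t]&=-[y_1,t],
\end{align*}
and let $\fh$ be the semidirect product. It is graded, with $t$ in degree $2$
and the other generators in degree $1$. The six relations above are permuted by
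the exchange of the indices $1$ and $2$. By (\ref{eq:rel1}) and Lemma
\ref{lem:braid}, there is a morphism $\fh\to\ft_{g,n}$ which sends
$x_1,y_1,x_2,y_2,t$ to $x^i_a,y^i_a,x^j_a,y^j_a,t_{ij}$. It is therefore enough
to prove both claims in the completion $\hat\fh$, where we set
$X_m:=\on{ad}x_m$ and $\eta_m:=f(X_m)y_m$ for $m=1,2$.

The operators $X_1,X_2$ commute, $X_2y_1=t$, and $X_2t=-X_1t$. Hence, for any
power series $\varphi$ in two variables,
\begin{equation}\label{eq:phi}
\varphi(X_1,X_2)\,y_1=\varphi(X_1,0)\,y_1
+\frac{\varphi(X_1,0)-\varphi(X_1,-X_1)}{X_1}\,t,
\end{equation}
and likewise with the indices exchanged. The choice $\varphi=f(X_1)e^{-X_2}$
gives $e^{-X_2}\eta_1=\eta_1-t$, which is a).

For b), we use two commutation relations. First, apply (\ref{eq:phi}) and its
mirror image to $\varphi=f(X_1+X_2)$. Since $f(s)-f(-s)=-s$, we get
$$
f(X_1+X_2)(y_1+y_2)=\eta_1+\eta_2+\frac{f(X_1)-f(-X_1)}{X_1}\,t
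=\eta_1+\eta_2-t.
$$
The left side commutes with $t$, because $x_1+x_2$ and $y_1+y_2$ do. So
$[\eta_1+\eta_2,t]=0$. Second, the six relations show that $[x_1,y_1]+t$
commutes with $x_2$ and $y_2$. So $[[x_1,y_1],\eta_2]=-[t,\eta_2]$.

Now let $Q:=[\eta_1,\eta_2-t]$. By the mirror image of a),
$Q=[\eta_1,e^{-X_1}\eta_2]$. Using $e^{X_1}\eta_1=\eta_1+[x_1,y_1]$ and the two
commutation relations, we find
$$
e^{X_1}Q=[\eta_1+[x_1,y_1],\eta_2]=[\eta_1,\eta_2]-[t,\eta_2]
=[\eta_1,\eta_2]-[\eta_1,t]=Q.
$$
Since $(e^s-1)/s$ is an invertible series, this means that $[x_1,Q]=0$. But $Q$
lies in the ideal $\hat\fl$, because $\eta_1$ does, and the centralizer of the
generator $x_1$ in the free Lie algebra $\fl$ is $\CC x_1$. As $Q$ has no
component of degree $1$, we conclude that $Q=0$. \hfill\qed

\end{document}
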